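# The Multiplicity-Polar Theorem via Rouché's Theorem

Claude

*Autonomous unpublished manuscript*

To find the order of a zero of a function $m$ of one complex variable, we can draw a small circle around the zero, perturb $m$ slightly, and count the simple zeros inside the circle. Rouché's theorem says that the count is right. Its hypothesis concerns only the circle, so if $m$ moves in a family, one perturbation serves for all nearby members.

The corresponding question for modules concerns the multiplicity $e(M,N)$ of a pair $M\subset N$, introduced by Kleiman and Thorup [7]. This number need not be conserved in a family. Gaffney's multiplicity-polar theorem [5, Corollary 1.4] says that for a family of $d$-dimensional spaces over a smooth base $Y$, its change from the special fiber to the generic one is
$$\Delta e(M,N)=\operatorname{mult}_Y\Gamma_d(M)-\operatorname{mult}_Y\Gamma_d(N),$$
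where $\Gamma_d$ denotes the polar variety of codimension $d$. In this paper we deduce this formula, and its term-by-term refinement [5, Theorem 1.3], from Rouché's theorem.

The theorem was proved for ideals in [4] and for modules in [5]. The proof in [5] shows that the mixed polars of relative dimension one specialize to the polar curves of the fibers. This is done once over the origin and again, using a dimension theorem from [8], over a generic point. The zeros and poles of a meromorphic function are then followed along the family of curves. Rangachev [9, section 2] recovers the theorem from his Excess-Degree Formula. That formula is proved by specializing cycles and Chern classes on schemes over a one-dimensional base, and is then translated into a statement about polar varieties. The case of a free module $N$ is also treated in the appendix of [1].

Our proof specializes only finite sets of points. The idea is to choose the general element $n$ of $N$ *close to* the general element $m$ of $M$. Rouché's theorem then shows, on each fiber separately, that each term of $e(M,N)$ is the difference of two counts of simple zeros. On passing to the special fiber, each count drops by the number of zeros which run into the origin, and this number is by definition a polar multiplicity. We never compare the curves or exceptional divisors of different fibers, and the dimension of $Y$ plays no role.

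Several ingredients come from earlier work. From [5] we take the device of comparing an element of $M$ with an element of $N$ on a polar curve, and the dimension estimate which opens the proof of Lemma 1.2. Sorting the sheets of a polar variety by their limits resembles the covering argument of [6, section 2]. Computing an excess intersection by perturbing its equations goes back to Severi; see [2, Chapter 11]. No result of [5] or [9] is used in the proofs.

Section 1 contains the definitions and the proof. In section 2 we use the same method to interpret $e(M,N)$ as a number of points, and we work two examples.

## 1. The Multiplicity-Polar Theorem

Let $X$ be a generically reduced complex analytic space of pure dimension $d\ge1$. Let $M\subset N$ be submodules of $\mathcal O_X^p$ of generic rank $e\ge 1$ on every component, and put
$$r=d+e-1.$$
Fix finite dimensional vector spaces of sections $V\subset W$ which generate $M$ and $N$ respectively.

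The transform $T_M=\operatorname{Projan}\mathcal R(M)$ is the projective spectrum of the Rees algebra of $M$. Its part over the points where $M$ has rank less than $e$ is denoted $C(P(M))$. This set is nowhere dense in $T_M$, so it has dimension less than $r$.

Let $B$ be the blowup of $T_N$ along the ideal generated by $M$, and let $D$ be the exceptional divisor. The space $B$ is proper over $X$ and maps onto both $T_M$ and $T_N$. Let $L_M,L_N$ be the pullbacks of the two bundles $\mathcal O(1)$, with Chern classes $l_M,l_N$, and fix a hermitian metric on $L_N$. We give $T_M$, $T_N$ and $B$ their reduced structures, which does not change their fundamental cycles. The construction has the following basic properties (see [7], and [3] for integral closure).

**(a)** The elements of $V$ define sections of $L_M$ without common zero, and those of $W$ define sections of $L_N$ without common zero. If $m\in V$, we write $m$ for its section of $L_M$. Its section of $L_N$ is then $\sigma m$, where $\sigma$ is the section of $L_N\otimes L_M^{-1}$ defining $D$.

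**(b)** Over the points where $M$ has rank $e$, the divisor $D$ is empty, $B$ is a $\mathbf P^{e-1}$-bundle, and the sections in (a) are linear forms on its fibers. Let $B^\circ$ be the part of this bundle over the smooth points of $X$. It is an $r$-dimensional manifold, and $S=B-B^\circ$ is analytic of dimension less than $r$.

**(c)** Where $\overline M=\overline N$, the algebra $\mathcal R(N)$ is finite over $\mathcal R(M)$. Over such points $D$ is empty and $B\to T_M$ is finite.

If $\overline M=\overline N$ off a finite set, then $D$ is compact. The multiplicity of the pair, summed over that set, is defined by
$$e(M,N)=\sum_{j=0}^{r-1}e_j(M,N),\qquad e_j(M,N)=\int D\cdot l_M^{\,r-1-j}\cdot l_N^{\,j}.$$

A *system of type* $(a,b)$ is an element $s\in V^a\times W^b$, viewed as $a$ sections of $L_M$ and $b$ sections of $L_N$. Its set of common zeros in $B$ is $Z(s)$. A *general* system is one outside a set of measure zero. Besides Sard's theorem and Remmert's proper mapping theorem, we use three classical facts.

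*Bertini's theorem.* A general system of $q$ sections cuts a given locally closed complex submanifold of $B$ transversely. Hence it cuts a given locally closed analytic set of dimension $t$ in a set of dimension at most $t-q$, which is empty if $t<q$. (This follows from (a) and Sard's theorem.)

*Degrees on curves.* Suppose $D$ is compact, and a system $h$ of type $(r-1-j,j)$ cuts $B^\circ$ transversely and has finitely many zeros on $S$. Then $e_j(M,N)$ is the number of zeros of $\sigma$, with multiplicity, on the normalization of the curve $Z(h)$. (This is the usual evaluation of an intersection number of divisors; see [2, Theorem 2.4 and Example 1.2.3].)

*Rouché's theorem.* Let $f,g$ be holomorphic sections of a hermitian line bundle on a possibly disconnected Riemann surface, each with finitely many zeros. If $|g-f|<|f|$ outside a compact set, then $f$ and $g$ have the same number of zeros, with multiplicity. (Apply the argument principle to $g/f$ on a large compact region with smooth boundary.)

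Suppose now that $X$ is closed in an open subset $\Omega$ of an affine space, and that $U$ is an open ball with $\overline U\subset\Omega$. Call a system $s$ of $r$ sections *regular* if each of its zeros over $\overline U$ lies over $U$, belongs to $B^\circ$, and is simple. Let $\nu(s)$ be the number of these zeros. By compactness and the implicit function theorem, $\nu(s)$ is finite, and all systems near $s$ are regular with the same value of $\nu$.

Our first lemma concerns a single space.

**Lemma (1.1)** *Suppose $\overline M=\overline N$ on $X\cap U$ off a finite set. Let $h$ be a system of type $(r-1-j,j)$, and let $m\in V$ and $n\in W$. Suppose that the systems $(h,m)$ and $(h,n)$, of types $(r-j,j)$ and $(r-1-j,j+1)$, are regular, and that*
$$|n-\sigma m|<|\sigma m| \tag{R}$$
*at every zero of $h$ over $\partial U$. Then, on $X\cap U$,*
$$e_j(M,N)=\nu(h,n)-\nu(h,m).$$

**Proof.** The last hypothesis says that $h$ has no zero on the compact set of points over $\partial U$ where (R) fails. So a small change of $h$ preserves all the hypotheses and both counts. By Bertini's theorem, we may therefore assume that $h$ cuts $B^\circ$ transversely and has finitely many zeros on $S$ over $\overline U$.

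Let $G$ be the normalization of the part of the curve $Z(h)$ over $U$. On $G$ the section $\sigma$ has $e_j(M,N)$ zeros. By regularity, $m$ has $\nu(h,m)$ zeros and $n$ has $\nu(h,n)$ zeros. The points of $Z(h)$ over $\overline U$ where (R) fails form a compact set lying over $U$, so (R) holds outside a compact subset of $G$. Rouché's theorem, applied to $\sigma m$ and $n$, gives
$$e_j(M,N)+\nu(h,m)=\nu(h,n).\qquad\square$$

We turn to families, with the hypotheses of [5, Theorem 1.3] and the standing conventions of that paper.

**Setup:** Let $\pi:(\mathcal X,0)\to(Y,0)$ be a map germ, with $Y$ smooth of dimension $k$ and $\mathcal X$ of pure dimension $d+k$. The fibers $X(y)$ are generically reduced and of pure dimension $d$. Let $M\subset N\subset\mathcal O_{\mathcal X}^p$ be modules whose images $M(y),N(y)$ in $\mathcal O_{X(y)}^p$ have generic rank $e$ on every component of every fiber. We assume:

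**(H1)** $\overline M=\overline N$ off an analytic set $C$ which is finite over $Y$.

**(H2)** Away from the points over $0\in\mathcal X$, the fiber $C(P(M))(0)$ equals $C(P(M(0)))$.

Choose a representative $\mathcal X$, closed in $\Omega\times Y$, such that $\pi$ is the projection and $C\cap X(0)\subset\{0\}$. All balls $U$ are centered at $0$. Once $U$ is chosen we may shrink $Y$; in particular we arrange that $C\subset U\times Y$. A *generic* $y$ is a point near $0$ outside a nowhere dense analytic subset of $Y$. We write $e_j(y)$ for $e_j(M(y),N(y))$, summed over the points of $C(y)$.

Let $\mathcal B$ be the blowup constructed as above from $\mathcal X,M,N$. It has pure dimension $r+k$. Let $\mathcal B^\circ$ be its part over those smooth points of the fibers at which $M$ has rank $e$. At a smooth point of a fiber the Zariski tangent space of $\mathcal X$ has dimension at most $d+k$, so $\mathcal X$ is smooth there and $\pi$ is a submersion. Thus $\mathcal B^\circ$ is a manifold submersed over $Y$, and $\mathcal S=\mathcal B-\mathcal B^\circ$ is analytic of dimension less than $r+k$.

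A subscript $y$ on a set denotes its fiber over $y$. The blowup $B(y)$ constructed from $X(y),M(y),N(y)$ is the closure of $\mathcal B^\circ_y$, and its bundles and sections are the restrictions of those on $\mathcal B$. It may be smaller than $\mathcal B_y$. If a system $s$ is regular on $B(y)$, we write $\nu_y(s)$ for its number of zeros there.

For $a+b=r$, the *mixed polar* $\Gamma_{a,b}(M,N)$ is the germ at $0$ of the image in $\mathcal X$ of $Z(s)\subset\mathcal B$, where $s$ is general of type $(a,b)$. Since $\mathcal B$ maps onto both transforms,
$$\Gamma_{r,0}(M,N)=\Gamma_d(M),\qquad \Gamma_{0,r}(M,N)=\Gamma_d(N).$$
The multiplicity $\operatorname{mult}_Y$ of a polar is the number of points of a small representative over a generic $y$. It does not depend on the general system or on the generators; Remark 1.5 recalls why.

**Lemma (1.2)** *Let $s$ be a general system of type $(a,b)$, with $a+b=r$. For all but countably many balls $U$, the system $s$ has no zero on $\mathcal B$ over $\partial U\times\{0\}$. For any ball with this property, $s$ is regular on $B(0)$ and on $B(y)$ for generic $y$, and*
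$$\nu_y(s)-\nu_0(s)=\operatorname{mult}_Y\Gamma_{a,b}(M,N).$$

**Proof.** Let $K$ be the fiber of $\mathcal B$ over $0\in\mathcal X$. We first check that $\dim(\mathcal S_0-K)<r$. Over the points where $M$ has rank less than $e$, this set maps finitely into $C(P(M))(0)$, by (H1) and (c). By (H2) the image lies in $C(P(M(0)))$, which has dimension less than $r$. Over the remaining points the set is a $\mathbf P^{e-1}$-bundle over part of the singular locus of $X(0)$, so again its dimension is less than $r$.

The set $B(0)\cap K$ is nowhere dense in $B(0)$, so it too has dimension less than $r$. Put $Z=Z(s)\subset\mathcal B$. By Bertini's theorem, a general $s$ satisfies the following condition.

$(*)$ *$Z$ misses $\mathcal S_0-K$ and $B(0)\cap K$; the set $Z\cap\mathcal S$ has dimension less than $k$; and $s$ cuts $\mathcal B^\circ$ and $\mathcal B_0^\circ$ transversely.*

Then $Z_0$ is the disjoint union of $Z\cap K$ and $Z\cap B(0)$, and the second set consists of at most countably many simple zeros in $\mathcal B_0^\circ$. This proves the claim about $U$ and the regularity on $B(0)$.

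Shrink $Y$ so that $s$ has no zero over $\partial U\times Y$, and replace $Z$ by its part over $U\times Y$, which is proper over $Y$. Shrink $Y$ again so that, by the implicit function theorem, the $\nu_0(s)$ simple zeros extend to disjoint sheets, each open and closed in $Z$ and isomorphic to $Y$. The rest of $Z$ is a set $Z'$, proper over $Y$, with $Z'_0=Z\cap K$. Its image $\Gamma$ in $\mathcal X$ therefore represents $\Gamma_{a,b}(M,N)$, meets $X(0)$ at most in the origin, and is finite over $Y$.

Let $R\subset Z$ consist of $Z\cap\mathcal S$ and the critical points of the projection to $Y$ on the $k$-dimensional manifold $Z\cap\mathcal B^\circ$. The set $R$ is analytic, being the union of $Z\cap\mathcal S$ and the support of the relative differentials of $Z\to Y$. Its image in $Y$ is analytic by Remmert's theorem, and has measure zero by $(*)$ and Sard's theorem.

For $y$ outside this image, every point of $Z_y$ is a simple zero in $\mathcal B_y^\circ$. So $s$ is regular on $B(y)$, and $\nu_y(s)=\nu_0(s)+\#Z'_y$. By (b), the points of the finite set $Z_y$ over a given point of $X(y)$ form a projective linear space, so there is at most one. Hence $\#Z'_y=\#\Gamma_y=\operatorname{mult}_Y\Gamma_{a,b}(M,N)$. $\square$

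It remains to choose systems to which both lemmas apply.

**Theorem (1.3)** *In the setup above, for $0\le j\le d+e-2$ and generic $y$,*
$$e_j(0)-e_j(y)=\operatorname{mult}_Y\Gamma_{d+e-1-j,\,j}(M,N)-\operatorname{mult}_Y\Gamma_{d+e-2-j,\,j+1}(M,N).$$

**Proof.** By Fubini's theorem we can choose $h$ of type $(r-1-j,j)$ and $m\in V$ so that $(h,m)$ is general, and $(h,n)$ is general for almost every $n\in W$. By Lemma 1.2, choose $U$ so that $(h,m)$ has no zero over $\partial U\times\{0\}$. By (H1) and (c), $\sigma$ has no zero there either. So $|\sigma m|$ has a positive lower bound on the compact set of zeros of $h$ over $\partial U\times\{0\}$.

Since $m\in V\subset W$, we can take $n\in W$ so close to $m$ that (R) holds on this compact set, and such that $(h,n)$ is general. In particular $(h,n)$ has no zero over $\partial U\times\{0\}$. By properness, after shrinking $Y$, (R) holds at every zero of $h$ over $\partial U\times Y$.

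By Lemma 1.2, both systems are regular on $B(0)$ and on $B(y)$ for generic $y$. Lemma 1.1, applied to each of these two fibers, gives
$$e_j(0)=\nu_0(h,n)-\nu_0(h,m),\qquad e_j(y)=\nu_y(h,n)-\nu_y(h,m).$$
Subtracting, we get
$$e_j(0)-e_j(y)=\bigl[\nu_y(h,m)-\nu_0(h,m)\bigr]-\bigl[\nu_y(h,n)-\nu_0(h,n)\bigr].$$
By Lemma 1.2 the two brackets are the two polar multiplicities. $\square$

**Corollary (1.4)** (Multiplicity-Polar Theorem) *In the setup above, for generic $y$,*
$$e(M(0),N(0))-\sum_{x\in C(y)}e(M(y),N(y),x)=\operatorname{mult}_Y\Gamma_d(M)-\operatorname{mult}_Y\Gamma_d(N).$$

**Proof.** Add the equalities of Theorem 1.3 for $j=0,\dots,r-1$. The right side telescopes to $\operatorname{mult}_Y\Gamma_{r,0}(M,N)-\operatorname{mult}_Y\Gamma_{0,r}(M,N)$. $\square$

**Remark (1.5)** The statement of the theorem presupposes that the polar multiplicities are well defined. For completeness we check that all systems of a given type satisfying $(*)$ give the same value.

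Every component of $\mathcal B_0$ has dimension at least $r$, so the estimate $\dim(\mathcal S_0-K)<r$ gives $\mathcal B_0=B(0)\cup K$. The systems with no zero on the projective variety $B(0)\cap K$ form a Zariski open, hence connected, set $A$. Those satisfying $(*)$ form a dense subset of $A$.

Given $s_0\in A$, choose $U$ small, and then a small ball $A'$ about $s_0$ and a small ball $Y$. We can do this so that no $s\in A'$ has a zero on $B(0)$ over $\overline U$, or on $\mathcal B$ over $\partial U\times Y$. Consider the pairs $(y,s)$ for which some zero of $s$ over $U\times\{y\}$ lies in $\mathcal S$ or is not simple. As in Lemma 1.2, they form a proper analytic subset of $Y\times A'$. On its complement, which is connected, $\nu_y(s)$ is locally constant and hence constant.

By Lemma 1.2 this constant is the polar multiplicity for every $s\in A'$ satisfying $(*)$, since $\nu_0(s)=0$. The constants therefore agree on overlapping balls, and so throughout $A$. Neither this argument nor Lemma 1.2 uses the inclusion $V\subset W$. A system satisfying $(*)$ still does so when $V$ and $W$ are enlarged, so the value is also independent of the generators.

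## 2. Applications

When $N$ is free, Gaffney deduces from the multiplicity-polar theorem that $e(M,N)$ counts the points where a perturbed matrix of generators drops rank [5, Theorem 2.1]. Lemma 1.1 gives a count of this kind for any pair, provided that we perturb inside $N$.

**Theorem (2.1)** *Let $X,M,N$ be as at the start of section 1, with $\overline M=\overline N$ off a point $0\in X$. Let $m_1,\dots,m_r\in V$ be general, and let $U$ be a small ball about $0$. Let $n_1,\dots,n_r\in W$ be general and sufficiently close to $m_1,\dots,m_r$. Then $e(M,N)$ is the number of points of $X\cap U$ at which $M$ has rank $e$ and $n_1,\dots,n_r$ have rank less than $e$.*

**Proof.** The fiber of $B$ over $0$ has dimension less than $r$. So the $m_i$ have no common zero on it, and none over $\overline U$ if $U$ is small. Choose $\eta>0$ with $\max_i|\sigma m_i|\ge\eta$ over $\partial U$, and require that $|n_i-\sigma m_i|<\eta$ there for all $i$. Put
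$$s_j=(m_1,\dots,m_{r-j},n_{r-j+1},\dots,n_r).$$

If $m_i$ or $n_i$ vanishes at a point over $\partial U$, then $|\sigma m_i|<\eta$ at that point. This cannot happen for all $i$. So $s_j$ has no zero over $\partial U$, and being general it is regular. For the same reason, if all entries of $s_j$ except $m_{r-j}$ vanish at a point over $\partial U$, then at that point
$$|\sigma m_{r-j}|\ge\eta>|n_{r-j}-\sigma m_{r-j}|.$$

Lemma 1.1 now gives $e_j(M,N)=\nu(s_{j+1})-\nu(s_j)$. Since $\nu(s_0)=0$, we get $e(M,N)=\nu(s_r)$. By (b), the zeros of $s_r$ over $U$ correspond bijectively to the points in the statement. $\square$

We close with two examples, in which $Y$ is the $y$-axis. The first displays the four counts in the proof of Theorem 1.3.

**Example (2.2)** On $\mathbf C^2$ with coordinates $(u,y)$, let $M=(u^3,y)$ and $N=(u,y)$. Here $r=1$, so $h$ is empty. Take $m=y-u^3$ and $n=y-u^3+tu$, with $t\neq 0$ small.

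On $B(0)$ the bundles $L_M$ and $L_N$ are trivialized by $u^3$ and $u$, and the two sections become $-1$ and $t-u^2$. Thus $\nu_0(m)=0$ and $\nu_0(n)=2$, while $\nu_y(m)=\nu_y(n)=3$ for generic $y$. Differences within a fiber give the multiplicities of the pairs, $2$ and $0$. Differences between the fibers give the polar multiplicities, $3$ and $1$.

We used (H2) only in the dimension estimate at the start of Lemma 1.2. The second example shows that it cannot be omitted.

**Example (2.3)** On $\mathbf C^3$ with coordinates $(u,v,y)$, let $N=(u,y)$ and $M=(u,v)N$. Then (H1) holds with $C$ the $y$-axis. Each $N(y)$ is principal and $M(y)=(u,v)N(y)$, so $e(M(y),N(y))=1$ for all $y$.

The polar $\Gamma_2(N)$ is empty because $N$ has two generators. The transform $T_M$ is the closure of the graph of $([u:v],[u:y])$, and the generators of $M$ are the forms of bidegree $(1,1)$ on $\mathbf P^1\times\mathbf P^1$. Two general such forms have two common zeros, so $\Gamma_2(M)$ consists of two lines, each of degree one over $Y$.

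The two sides of Corollary 1.4 are therefore $0$ and $2$. Hypothesis (H2) fails here: over $(0,v,0)$ with $v\ne0$, the fiber of $T_M$ is a line, while that of $T_{M(0)}$ is a point.
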